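\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title{The Poincar\'e Lemma for Conformally Invariant Natural Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The natural differential forms of a metric that are unchanged by conformal rescalings make up a complex under the exterior derivative. We compute its cohomology in every dimension $n\geq3$ and every signature. Below the top degree there are two series of classes. The first consists of the Pontryagin forms. The second occurs for even $n\geq10$ and is obtained by applying the Branson--Gover operators to Pontryagin forms. In the top degree we prove that a local conformal invariant which is a natural divergence is the divergence of a conformally invariant vector field. This determines the ambiguity in Alexakis' decomposition of conformally invariant integrals, and we give a formula for its dimension.
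\end{abstract}

\maketitle

\section{Introduction}

A differential form on an oriented pseudo-Riemannian $n$-manifold is called \emph{natural} if it is a universal polynomial expression in the metric, its inverse, the volume form, and the covariant derivatives of the curvature. The de Rham theory of such forms goes back to Gilkey \cite{G2}; in physics it is known as the covariant Poincar\'e lemma \cite{BBH}. It says that a closed natural form of degree less than $n$ is a Pontryagin form plus the differential of a natural form.

The natural forms satisfying $\alpha(e^{2\sigma}g)=\alpha(g)$ for all functions $\sigma$ make up a subcomplex
\begin{equation}\label{I}
\I^0\xrightarrow{\ d\ }\I^1\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }\I^{n-1}\xrightarrow{\ d\ }\I^n .
\end{equation}
It contains the algebra $\cP=\bigoplus\cP^j$ of Pontryagin forms \cite{CS}. Its last term is the space of scalar conformal invariants of weight $-n$. Gilkey's theorem does not give the cohomology of (\ref{I}), because a natural primitive of a conformally invariant form need not be conformally invariant.

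The top degree is of particular interest. By Alexakis' solution of the Deser--Schwimmer conjecture \cite{A}, a scalar Riemannian invariant with conformally invariant integral is the sum of a multiple of the Pfaffian, a local conformal invariant and a divergence. Case, Khaitan, Lin, Tyrrell and Yuan \cite{CKLTY} showed that this sum is not direct. For every even $n\geq8$ they constructed nonzero elements of the space
\[
\mathcal D=\{\alpha\in\I^n:\ \alpha=d\beta\text{ for some natural form }\beta\}.
\]
The space $\mathcal D$ is exactly the ambiguity of the decomposition. Their construction supplies examples, and to our knowledge the description of all of $\mathcal D$ has remained open.

In this paper we solve both problems. We prove that
\[
\mathcal D=d\,\I^{n-1},
\]
and that for $k<n$
\begin{equation}\label{answer}
H^k(\I)\cong
\begin{cases}
\cP^k\oplus\cP^{\,n+1-k}& \text{if $n$ is even and $k\geq n/2+2$},\\
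\cP^k&\text{otherwise}.
\end{cases}
\end{equation}
The second summand is represented by the forms $d*Q_jp$, where $p\in\cP^j$, $0<j<n/2$, and $Q_j$ is the operator by which Branson and Gover \cite{BG1} generalized the $Q$-curvature. So the literal conformal analogue of Gilkey's theorem holds for odd $n$ and for $n\leq8$, and fails in all other dimensions.

The closest earlier result is due to Branson and Gover \cite{BG2}, who also applied $Q_j$ to Pontryagin forms. They proved that for $0<j<n/2$ the \emph{operator} $Q_j$ on closed forms is not the sum of a conformally invariant operator and a divergence. Their proof takes place on conformally flat manifolds, where Pontryagin forms of positive degree vanish. It therefore does not decide the question for the \emph{forms} $Q_jp$, nor whether other obstructions exist.

We use the bicomplex and the descent equations familiar from the theory of Weyl anomalies \cite{B,BFL}. The main step is to show that its columns above the middle degree and below the top one are acyclic (Theorem \ref{columns}). This is a statement about tensor powers of a module over the conformal algebra. Such tensor powers were used in \cite{HLMM} to count operators modulo total derivatives. We pass to the contragredient module and regard it as a module over the polynomial ring of translations. The only proper closed cones in $\C^n$ invariant under rotations are the null cone and the origin. This forces the relevant local cohomology to be finite-dimensional, and a count of tensor indices then finishes the proof.

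\subsection*{Conventions and notation}

We fix $n\geq3$ and a signature. Two natural expressions are identified if they agree on all $n$-manifolds. All questions are linear, so we complexify. Thus $V=\C^n$ carries the standard form $\eta$, and $O(n)$ is the complex orthogonal group. The $O(n)$-modules $\Lambda^a=\Lambda^aV$, $0\leq a\leq n$, are irreducible and pairwise non-isomorphic, and $\Lambda^a\otimes\det\cong\Lambda^{n-a}$. We use two facts of classical invariant theory \cite{W}: the $O(n)$-invariant tensors are linear combinations of products of $\eta$, and $\det$ does not occur in $V^{\otimes l}$ for $l<n$.

Our $O(n)$-modules are graded by an integer \emph{weight}, written as a subscript. A \emph{type} is an irreducible $O(n)$-module placed in a definite weight. We write $A\preceq B$ if every type occurring in $A$ occurs in $B$.

Let $\fg=\ft\oplus\fg_0\oplus\fk\cong\so(n+2)$ be the Lie algebra of conformal Killing fields of $\eta$. The translations $\ft$ have weight $1$, and the special conformal fields $\fk$ have weight $-1$. The subalgebra $\fg_0$ is spanned by $\so(n)$ and the dilation, normalized so that its eigenvalue is the weight. We put $S=\Sym\ft=\C[P_1,\dots,P_n]$. The Lie algebra cohomology $H^a(\ft;M)$ is computed by the Koszul complex $M\otimes\Lambda^a\ft^*$, in which $\Lambda^a\ft^*$ has weight $-a$. Lie algebras act diagonally on tensor products.

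\section{The bicomplex of natural forms}

Let $\sigma$ be an anticommuting function. A polynomial of degree $i$ in the derivatives of $\sigma$ is shorthand for an alternating $i$-linear differential operator on ordinary functions. Let $\cR$ be the algebra of polynomials in the components, at a point and in an orthonormal frame, of $\nabla^aR$ with $a\geq0$ and $\nabla^b\sigma$ with $b\geq1$.

Normal coordinates provide free generators of $\cR$; see \cite{ABP,E}. Let $\cL$ be the space of linear functionals of finite order on formal symmetric tensor fields $h$ at $0\in V$ that vanish on all $h=L_\xi\eta$. Let $\cS$ be the space of linear functionals of finite order on formal functions that vanish on constants. Both are graded by the number of derivatives, and
\begin{equation}\label{gens}
\cL=\bigoplus_{w\geq2}\cL_w,\quad \cL_w\subset S^wV\otimes S^2V,
\qquad
\cS=\bigoplus_{w\geq1}\cS_w,\quad \cS_w=S^wV .
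\end{equation}
Applying these functionals to $g-\eta$ and to $\sigma$, written in normal coordinates, we get
\[
\cR=\Sym\cL\otimes\Lambda\cS .
\]
The natural $k$-forms in $g$ and $d\sigma$ are the $SO(n)$-invariants in $\cR\otimes\Lambda^k$. Those of weight $w$ are multiplied by $c^{k-w}$ when $g$ is multiplied by a constant $c^2$. We denote by $\B^{k,i}$ the space of natural $k$-forms of weight $k$ and of degree $i$ in $\sigma$.

There are two anticommuting differentials
\[
d:\B^{k,i}\to\B^{k+1,i},\qquad \delta:\B^{k,i}\to\B^{k,i+1},
\]
the second being defined by $\delta g=2\sigma g$ and $\delta\sigma=0$. Integration along the path $e^{2t\sigma}g$ shows that $\I^k$ is the kernel of $\delta$ on $\B^{k,0}$. In computing $\delta$ at a point we may assume that $\sigma$ vanishes there, so that the frame stays orthonormal. Hence $\delta$ comes from an $O(n)$-equivariant differential of the algebra $\cR$ which preserves weights.

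The bicomplex splits as $\B=\B_+\oplus\B_-$, where $O(n)$ acts trivially on $\B_+$ and by $\det$ on $\B_-$. Accordingly $\I=\I_+\oplus\I_-$. Note that an ordinary scalar times the volume form belongs to the minus part. Put $\theta=d\sigma\in\B^{1,1}$ and $\cC=\cP[\theta]$. Both differentials vanish on $\cC$. The map $p\mapsto\theta^ip$ is injective on $\cP^j$ for $i+j\leq n$, since a $j$-form annihilated by all $i$-forms is then zero.

The next lemma is Gilkey's \cite{G1,ABP}, with $\sigma$ included.

\begin{lemma}\label{gilkey}
We have $\B_+=\cC$. If $n$ is odd, then $\B_-=0$. If $n=2m$, then $\B_-^{k,\bullet}=0$ for $k<m$, while
\[
\B_-^{m,i}=*(\theta^i\cP^{m-i}),\qquad \delta\,\B_-^{m,i}=0 .
\]
\end{lemma}

\begin{proof}
An $O(n)$-invariant in $\cR_w\otimes\Lambda^l$ is a sum of monomials in the generators (\ref{gens}) in which $l$ indices are alternated and the others are contracted in pairs. At most two indices of a generator from $\cL$ can be alternated, and at most one index of a generator from $\cS$. So there are no invariants for $w<l$.

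For $w=l$ only $\cL_2$ and $\cS_1$ can occur, each with the maximal number of alternated indices. A generator from $\cS_1$ then gives $\theta$. A generator from $\cL_2$ gives a multiple of the matrix of curvature two-forms, by the first Bianchi identity. The remaining contractions are traces of powers of this matrix. Hence $\B_+=\cC$.

If $n$ is odd, the element $-1\in O(n)$ has determinant $-1$ and acts trivially on $\cR_k\otimes\Lambda^k$, so $\B_-=0$. If $n=2m$ and $\alpha\in\B_-^{k,i}$, then $*\alpha$ is an $O(n)$-invariant with $w=k$ and $l=n-k$. The remaining claims follow, since $*$ is conformally invariant on $m$-forms.
\end{proof}

For odd $n$ we have found that $\I=\cP$. Until the final theorems we assume that $n=2m\geq4$.

We next treat the rows. The following is a form of the covariant Poincar\'e lemma \cite{G2,BBH}; we include a short proof.

\begin{prop}\label{rows}
$H^k(\B_-^{\bullet,i},d)=0$ for all $k<n$ and all $i$.
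\end{prop}

\begin{proof}
Filter $\B$ by the number of generators in a monomial. Modulo products, the covariant derivative acts on $\cL$ and $\cS$ as the ordinary derivative. So it suffices to show that $\det$ does not occur in weight zero in $H^k(\ft;\cL^{\otimes r}\otimes\cS^{\otimes i})$.

Let $\mathfrak e$ be the space of Killing fields of $\eta$. The definitions of $\cL$ and $\cS$ give exact sequences of $S$-modules
\[
0\to\cL\to S\otimes S^2V\to S\otimes V\to\mathfrak e^*\to0,
\qquad
0\to\cS\to S\to\C\to0 .
\]
Here $\mathfrak e^*$ consists of $V$ in weight $-1$ and $\Lambda^2$ in weight $0$. The tensor product of a free $S$-module with any $\ft$-module is free, so it has no $\ft$-cohomology below degree $n$. Therefore
\[
H^k(\ft;\cL^{\otimes r}\otimes\cS^{\otimes i})\cong H^{k-2r-i}(\ft;(\mathfrak e^*)^{\otimes r}),\qquad k<n .
\]
The weight zero part of the right-hand side vanishes unless $k=2r+i$. In that case it lies in $(\Lambda^2)^{\otimes r}$, which does not contain $\det$ because $2r<n$.
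\end{proof}

To treat the columns, let $\W\subset\cL$ consist of the functionals that also vanish on all $h=f\eta$. For $\xi\in\fg$ with $L_\xi\eta=2\sigma_\xi\eta$ put
\[
\xi\cdot h=L_\xi h-2\sigma_\xi h .
\]
This action preserves the space of fields $L_\zeta\eta+f\eta$, so $\W$ is a $\fg$-module. Its lowest component $\W_2$ is the space of Weyl tensors. The transpose of the conformal Killing operator gives an exact sequence of $\fg$-modules
\begin{equation}\label{bgg}
0\to\W\to S\otimes S^2_0V\to S\otimes V\to\fg^*\to0 ,
\end{equation}
where the trace-free tensors $S_0^2V$ have weight $0$ and $V$ has weight $-1$. The two middle terms are generalized Verma modules, so each has a central character. Since the maps are nonzero, $\W$ has the central character of the adjoint module.

The next reduction is the principle behind the Weyl-covariant tensor calculus used in \cite{B} and the jet isomorphism theorem of \cite{FG}.

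\begin{prop}\label{reduction}
$H^i(\cR,\delta)\preceq H^i(\fk;\Sym\W)$. In each weight, the complexes $\cR$ and $\Sym\W\otimes\Lambda\fk^*$ have the same Euler characteristic in the representation ring of $O(n)$.
\end{prop}

\begin{proof}
Let $F\subset\cR$ be the ideal generated by $\cL$ and $\cS_{\geq2}$, so that $\cR/F=\Lambda\cS_1$. In $\cR/F$ the weight equals the degree in $\sigma$. Comparing these two gradings, we get $\delta\cS_1=0$, $\delta\cL\subset F$ and $\delta\cS_w\subset F$ for $w\geq3$. Also $\delta\cS_2\subset F$, since there is no nonzero equivariant map $S^2V\to\Lambda^2$. Hence $\delta$ preserves the powers of $F$.

Pass to the associated graded complex, and filter it by the degree in $\cS_1$. Both filtrations are finite in each weight. Write the differential as $\delta_0+\delta_1+\cdots$, where $\delta_s$ raises the degree in $\cS_1$ by $s$. The derivation $\delta_0$ vanishes on $\cS$ and sends $u\in\cL$ to the functional $\sigma\mapsto u(2\sigma\eta)$. By Liouville's theorem, $2\sigma\eta$ has the form $L_\xi\eta$ exactly when $\sigma$ is affine. So $\delta_0$ maps $\cL$ onto $\cS_{\geq2}$ with kernel $\W$. The cohomology of $\delta_0$ is thus $\Sym\W\otimes\Lambda\cS_1$, and $\cS_1\cong\fk^*$ through $\xi\mapsto\sigma_\xi$.

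It remains to find $\delta_1u$ for $u\in\W$. Take $\sigma=\sigma_\xi$ with $\xi\in\fk$, and $g=\eta+\varepsilon h$ with $h(0)=0$. The field $\xi$ vanishes to second order at the origin, so the variation of $u\in\cR$ along $L_\xi g$ is zero. Its variation along $2\sigma g$ therefore equals its variation along
\[
2\sigma g-L_\xi g=-\varepsilon\,\xi\cdot h ,
\]
which is $\varepsilon(\xi\cdot u)(h)+O(\varepsilon^2)$. Since $\sigma$ is linear, all generators of $F$ are $O(\varepsilon)$. The coefficient of $\varepsilon$ is therefore $\delta_1u$. Thus $\delta_1$ induces the Chevalley--Eilenberg differential of $\fk$, and both assertions follow.
\end{proof}

\section{The local cohomology of conformal modules}

Call a $\fg$-module \emph{admissible} if it has a compatible action of $O(n)$ and is the direct sum of finite-dimensional weight spaces, with weights bounded below. Tensor products of admissible modules are admissible.

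Let $\Omega$ be the quadratic Casimir element of $\fg$. By the Casselman--Osborne lemma \cite{CO}, the center of $U(\fg)$ acts on $H^\bullet(\ft;M)$ through the Harish-Chandra homomorphism to the center of $U(\fg_0)$. For $\Omega$ this says that it acts on a type of weight $w$ in $H^\bullet(\ft;M)$ by the scalar
\begin{equation}\label{cas}
w(w+n)+c .
\end{equation}
Here $c\geq0$ is the Casimir eigenvalue of $\so(n)$ on the type, normalized to be $a(n-a)$ on $\Lambda^a$. In this normalization $\Omega$ acts on the adjoint module by $2n$.

Let $\Gamma^b(M)$ be the local cohomology of the $S$-module $M$ at the origin. It is the $b$th cohomology of the \v Cech complex
\begin{equation}\label{cech}
M\to\bigoplus_aM[P_a^{-1}]\to\bigoplus_{a<a'}M[(P_aP_{a'})^{-1}]\to\cdots .
\end{equation}
The $P_a$ commute and are ad-nilpotent, so they generate Ore sets in $U(\fg)$; see \cite[\S4]{M}. Hence (\ref{cech}) is a complex of $\fg$-modules, and each $\Gamma^b(M)$ is a $\fg$-module, as in \cite{K}. A central element of $U(\fg)$ that annihilates $M$ annihilates (\ref{cech}). The reflection in the first coordinate also acts on (\ref{cech}). We keep track of $O(n)$-types through the actions of this reflection and of $\so(n)$.

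\begin{lemma}\label{finite}
Let $M$ be an admissible module on which $\Omega$ has only one eigenvalue. Then $M$ is finitely generated over $S$, and $\Gamma^b(M)$ is finite-dimensional for $b\leq n-2$. If $M$ is torsion-free over $S$, then $\Gamma^{n-1}(M)$ is finite-dimensional too.
\end{lemma}

\begin{proof}
By (\ref{cas}), the weights of $H^n(\ft;M)=(M/\ft M)\otimes\Lambda^n\ft^*$ are bounded. So $M/\ft M$ is finite-dimensional, and $M$ is finitely generated.

By local duality \cite{BH}, $\Gamma^b(M)$ is, up to a shift of weights, the graded dual of $\operatorname{Ext}_S^{n-b}(M,S)$. The support of this finitely generated module has codimension at least $n-b$ and is invariant under $SO(n)\times\C^*$. That group has three orbits in $\operatorname{Spec}S$: the origin, the nonzero null vectors and the non-null vectors. For $n-b\geq2$ the support therefore lies in the origin. A torsion-free module is free at the primes of height at most one, so in that case the same conclusion holds for $\operatorname{Ext}^1$.
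\end{proof}

\begin{lemma}\label{ss}
Let $M$ and $N$ be admissible modules. If $N$ is finite-dimensional, there is a spectral sequence, compatible with types,
\begin{equation}\label{E2}
E_2^{a,b}=H^a(\ft;\Gamma^b(M)\otimes N)\ \Longrightarrow\ H^{a+b}(\ft;M\otimes N).
\end{equation}
If $N$ is arbitrary and $\Gamma^b(M)$ is finite-dimensional for all $b\leq j$, then
\begin{equation}\label{bound}
H^j(\ft;M\otimes N)\preceq\bigoplus_{a+b=j}H^a(\ft;\Gamma^b(M)\otimes N).
\end{equation}
\end{lemma}

\begin{proof}
We use only the actions of $\ft$, $\fg_0$ and $O(n)$ on $N$. If $N$ is finite-dimensional, each $P_a$ is nilpotent on it. Tensor (\ref{cech}) with $N$. On each summand of each term but the first, some $P_a$ acts invertibly. Since $P_a$ acts by zero on Koszul cohomology, these terms have no $\ft$-cohomology. The two spectral sequences of the Koszul--\v Cech bicomplex now give (\ref{E2}).

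In general, fix a weight. In this weight the Koszul complexes on both sides of (\ref{bound}) do not change if $N$ is replaced by its finite-dimensional quotient $N/N_{>L}$ with $L$ large. So (\ref{bound}) follows from (\ref{E2}).
\end{proof}

The inversion of $V$ induces an automorphism of $\fg$ that commutes with $O(n)$, reverses the dilation and exchanges $\ft$ with $\fk$. Let $Y$ be the graded dual of $\W$, twisted by this automorphism. It is admissible, with $Y_w=\W_w^*$. It has the central character of the adjoint module, since the same operation takes the adjoint module to itself.

\begin{lemma}\label{Y}
We have $\Gamma^0(Y)=\Gamma^1(Y)=0$. For $b\leq n-4$ the module $\Gamma^b(Y)$ is a finite sum of copies of $\fg$ with its standard $O(n)$-action.
\end{lemma}

\begin{proof}
Let $b\leq n-2$. By Lemma \ref{finite}, $\Gamma^b(Y)$ is finite-dimensional. Its central character shows that $\Gamma^b(Y)=\fg\otimes U_b$, where $\fg$ acts trivially on $U_b$. As an $O(n)$-module, $U_b$ is a sum of copies of $\C$ and $\det$.

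Take $M=Y$ and $N=\C$ in (\ref{E2}). The term $E_2^{0,b}=\ft\otimes U_b$ has weight $1$. The differentials leaving it land in subquotients of $\Gamma^{b-a+1}(Y)\otimes\Lambda^a\ft^*$ with $a\geq2$, whose weights are negative. So this term survives, and
\[
V\otimes U_b\ \text{ is an $O(n)$-subquotient of }\ Y_{b+1}\otimes\Lambda^b .
\]
Since $Y_1=0$, we get $U_0=0$. Since the space $Y_2$ of Weyl tensors has no $\so(n)$-constituent in common with $V\otimes V$, we get $U_1=0$.

Suppose that $U_b$ contains $\det$. Then by (\ref{gens}) there is a nonzero $O(n)$-invariant in
\[
S^{b+1}V\otimes S^2V\otimes V\otimes\Lambda^{n-b}.
\]
Each of the first three factors can be paired with at most one index of the last. Hence $n-b\leq3$.
\end{proof}

\begin{lemma}\label{powers}
Let $r\geq2$. Then
\begin{enumerate}
\item $Y^{\otimes r}$ is torsion-free over $S$;
\item $\det$ does not occur in $H^j(\ft;Y^{\otimes r})$ for $j\leq n-2$.
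\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $Y$ is finitely generated over $S$. Its associated primes are invariant under the connected group $SO(n)\times\C^*$, and the origin is excluded because $\Gamma^0(Y)=0$. So each of them defines either the null cone or the whole space. The associated primes of $Y^{\otimes r}$ over $S^{\otimes r}$ define products of $r$ such varieties. Every vector is a sum of two null vectors, so the addition map sends each such product onto the whole space. Hence a nonzero element of $S$, acting diagonally, lies in no associated prime.

(2) Apply (\ref{bound}) to one factor at a time, as Lemma \ref{finite} permits. This gives
\[
H^j(\ft;Y^{\otimes r})\preceq\bigoplus_{a+b_1+\dots+b_r=j}
\Gamma^{b_1}(Y)\otimes\dots\otimes\Gamma^{b_r}(Y)\otimes\Lambda^a\ft^* .
\]
In a nonzero summand every $b_s$ is at least $2$, by Lemma \ref{Y}. As $r\geq2$, every $b_s$ is also at most $j-2\leq n-4$. The summand is therefore a sum of copies of $\fg^{\otimes r}\otimes\Lambda^a$. Since $\fg=V\oplus\Lambda^2\oplus\C\oplus V$, it consists of tensors with at most $2r+a\leq j<n$ indices. So it does not contain $\det$.
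\end{proof}

\begin{prop}\label{key}
Let $1\leq a<m$, $j\leq n-1$ and $r\geq0$. Then the type $\Lambda^a\ft^*\otimes\det$ does not occur in $H^j(\ft;Y^{\otimes r})$.
\end{prop}

\begin{proof}
Since $a\neq m$, this type differs from $\Lambda^a\ft^*$. That settles the case $r=0$.

The scalar (\ref{cas}) vanishes on our type. We may therefore replace $Y^{\otimes r}$ by its direct summand $X$, the generalized kernel of $\Omega$. For $r=1$ we have $X=0$.

Let $r\geq2$. By Lemmas \ref{finite} and \ref{powers}(1), $X$ is finitely generated over $S$, and $T^b=\Gamma^b(X)$ is finite-dimensional for $b\leq n-1$. A power of $\Omega$ annihilates $X$, and hence $T^b$. So $\fg$ acts trivially on $T^b$, which is thus a sum of copies of $\C$ and $\det$ in weight zero.

Take $M=X$ and $N=\C$ in (\ref{E2}). For $b\leq n-1$ the term $E_2^{s,b}=T^b\otimes\Lambda^s\ft^*$ has weight $-s$. The differentials preserve weights and change $s$, so they vanish on these rows. Therefore
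\begin{equation}\label{split}
H^l(\ft;X)\cong\bigoplus_{s+b=l}T^b\otimes\Lambda^s\ft^*,\qquad l\leq n-1 .
\end{equation}
In particular $T^b$ is a summand of $H^b(\ft;X)$. By Lemma \ref{powers}(2), it does not contain $\det$ for $b\leq n-2$. The part of weight $-a$ in $H^j(\ft;X)$ is $T^{j-a}\otimes\Lambda^a\ft^*$, and $j-a\leq n-2$. So this part is a sum of copies of $\Lambda^a\ft^*$.
\end{proof}

\section{The cohomology of the complex of conformally invariant forms}

\subsection{The cohomology of $\delta$}

The columns of $\B_-$ with $k\leq m$ are described by Lemma \ref{gilkey}. The remaining columns below the top one are resolutions of the spaces $\I^k_-$.

\begin{theorem}\label{columns}
$H^i(\B_-^{k,\bullet},\delta)=0$ for $m<k<n$ and $i\geq1$.
\end{theorem}

\begin{proof}
By Proposition \ref{reduction}, it suffices to show that $\Lambda^k\otimes\det$ does not occur in weight $k$ in $H^i(\fk;\W^{\otimes r})$. By the definition of $Y$, the latter space is dual, weight by weight, to
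\[
H_i(\ft;Y^{\otimes r})\cong H^{n-i}(\ft;Y^{\otimes r})\otimes\Lambda^n\ft .
\]
All $O(n)$-modules are self-dual, and $\Lambda^n\ft$ is $\det$ in weight $n$. So we must exclude $\Lambda^k$ in weight $k-n$ from $H^{n-i}(\ft;Y^{\otimes r})$. This is the type $\Lambda^{n-k}\ft^*\otimes\det$, and Proposition \ref{key} applies with $a=n-k$ and $j=n-i$.
\end{proof}

\subsection{The descent}\label{descent}

Let $Z^k=d\,\B_-^{k-1,\bullet}$, regarded as a complex under $\delta$. Put
\[
A^k=H^0(Z^k)/d\,\I_-^{k-1},\qquad k\leq n .
\]
By Proposition \ref{rows}, $A^k=H^k(\I_-)$ for $k<n$. A natural primitive of an element of $\mathcal D$ may be taken homogeneous in weight, and $d\B_+=0$. Hence $A^n=\mathcal D/d\,\I^{n-1}$.

For $k<n$, Proposition \ref{rows} also gives a short exact sequence of complexes, up to the sign of $\delta$,
\[
0\to Z^k\to\B_-^{k,\bullet}\xrightarrow{\ d\ }Z^{k+1}\to0 .
\]
By Theorem \ref{columns}, its connecting maps give isomorphisms
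\begin{equation}\label{conn}
A^{k+1}\cong H^1(Z^k),\qquad H^i(Z^{k+1})\cong H^{i+1}(Z^k),\qquad m<k<n,\quad i\geq1 .
\end{equation}
Each of them sends the class of $d\beta$ to the class of $\pm\delta\beta$.

By Lemma \ref{gilkey}, $Z^k=0$ for $k\leq m$. So $d$ is an isomorphism of $\B_-^{m,\bullet}$ onto $Z^{m+1}$, and $\delta$ vanishes on both. It follows that $A^k=0$ for $k\leq m+1$. For $m+2\leq k\leq n$ put $i=k-m-1$. Then
\begin{equation}\label{A}
A^k\cong H^i(Z^{m+1})=d*(\theta^i\cP^{m-i})\cong\cP^{\,n+1-k}.
\end{equation}
Since $\cP^1=0$, we obtain $A^n=0$.

\subsection{The second series}\label{second}

We use the following result of Branson and Gover; see \cite{BG1} and \cite[Proposition 3.1]{BG2}. For $0\leq j\leq m$ there are natural linear differential operators $q_j=*Q_j$ from $j$-forms to $(n-j)$-forms, unchanged by constant rescalings of $g$, where $Q_j$ does not involve the orientation. The operator $q_m$ is a nonzero multiple of $*$. For $j<m$ and every closed $j$-form $u$,
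\begin{equation}\label{law}
q_j^{\,e^{2\sigma}g}u=q_j^{\,g}u+c_j\,d\,q_{j+1}^{\,g}(d\sigma\wedge u),\qquad c_j\neq0 .
\end{equation}
The form $q_01$ is the $Q$-curvature times the volume form.

Let $p\in\cP^j$ with $j<m$, and put
\[
\beta_l=q_{j+l}(\theta^lp)\in\B_-^{\,n-j-l,\,l},\qquad 0\leq l\leq m-j .
\]
The forms $\theta^lp$ are annihilated by $d$ and $\delta$. So (\ref{law}) shows that $\delta\beta_l$ is a nonzero constant times $d\beta_{l+1}$ for $l<m-j$. In particular, $d\beta_0$ is conformally invariant.

For $j>0$ the isomorphisms (\ref{conn}) carry the class of $d\beta_0$ successively to nonzero multiples of the classes of $d\beta_1,\dots,d\beta_{m-j}$. The last form is a nonzero multiple of $d*(\theta^{m-j}p)$. Hence $p\mapsto[dq_jp]$ is, up to a nonzero constant, the inverse of (\ref{A}) for $k=n+1-j$.

Together with the equality $\I_+=\cP$ from Lemma \ref{gilkey}, this proves our two main theorems. Both hold for all $n\geq3$ and in all signatures.

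\begin{theorem}\label{main}
Let $\alpha$ be a closed conformally invariant natural $k$-form with $k<n$, and put $j=n+1-k$. Then
\[
\alpha=p+d*Q_jp'+d\beta ,
\]
where $p\in\cP^k$, $p'\in\cP^j$, and $\beta$ is a conformally invariant natural form. The middle term is present only if $n$ is even and $j<n/2$. The forms $p$ and $p'$ are uniquely determined by $\alpha$, and all their values occur. Thus (\ref{answer}) holds.
\end{theorem}

\begin{theorem}\label{top}
$\mathcal D=d\,\I^{n-1}$. In other words, let $I$ be a natural scalar with $I(e^{2\sigma}g)=e^{-n\sigma}I(g)$. If $I$ is the divergence of a natural vector field, then it is the divergence of a natural vector field $X$ with $X(e^{2\sigma}g)=e^{-n\sigma}X(g)$.
\end{theorem}

Since $\cP^2=0$, Theorem \ref{main} also shows that for even $n$ the field $X$ is unique up to the divergence of a conformally invariant natural bivector of the same weight.

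\subsection{The dimension of $\mathcal D$}

Let $n=2m$. We write graded characters as series in $t$ with coefficients in the representation ring of $O(n)$. By (\ref{bgg}),
\[
\ch\W=(S^2V-1-t^{-1}V)\sum_{w\geq0}t^wS^wV+t^{-1}V+\Lambda^2+1+tV .
\]
Let $N_k$ be the multiplicity of $\Lambda^{n-k}$ in the coefficient of $t^k$ in
\[
\Big(\sum_i(-t)^i\Lambda^i\Big)\cdot\ch\Sym\W .
\]

\begin{theorem}
For $m<k<n$ we have $\dim\I_-^k=N_k$. Moreover,
\[
\dim\mathcal D=\sum_{k=m+1}^{n-1}(-1)^{k+1}N_k-\sum_{1\leq l\leq n/8}\pi(l),
\]
where $\pi(l)$ is the number of partitions of $l$.
\end{theorem}

\begin{proof}
By Proposition \ref{reduction}, $N_k$ is the Euler characteristic of $\B_-^{k,\bullet}$. So the first claim follows from Theorem \ref{columns}. For the second, take the Euler characteristic of
\[
0\to\I_-^m\to\I_-^{m+1}\to\dots\to\I_-^{n-1}\to\mathcal D\to0 .
\]
Its first term is $*\cP^m$, which vanishes unless $m$ is divisible by four. Its cohomology consists of the spaces $\cP^j$ with $0<j<m$, placed in the odd degrees $n+1-j$. Finally, $\dim\cP^{4l}=\pi(l)$ for $4l\leq n$, because products of complex projective spaces and a flat factor separate the Pontryagin monomials.
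\end{proof}

\begin{rem}
As a check, the same isomorphisms recover the algebraic form of Alexakis' theorem \cite{A}. By (\ref{conn}), the space $H^1(Z^n)\cong H^m(Z^{m+1})$ is one-dimensional. Section \ref{second} with $p=1$ shows that it is spanned by the class of $\delta q_01$. If $\alpha\in\B_-^{n,0}$ and $\delta\alpha\in Z^n$, it follows that $\alpha-c\,q_01-d\beta$ is conformally invariant for some constant $c$ and some natural form $\beta$.
\end{rem}

\subsection{Example}

The second series first appears for $n=10$, in degree $7$. Let $p_1$ be the first Pontryagin form. Let $\mathsf P\sharp$ be the action of the Schouten tensor on forms as a derivation, and let $\mathsf J$ be its trace. Up to a constant, $Q_4=dd^*-4\mathsf P\sharp+2\mathsf J$ in this dimension \cite{BG2}. The class is represented by
\[
\alpha=d*(dd^*-4\mathsf P\sharp+2\mathsf J)\,p_1 .
\]
Here the obstruction can be seen directly. Since $\B_-^{5,0}=*\cP^5=0$, Proposition \ref{rows} shows that $*Q_4p_1$ is the only primitive of $\alpha$ in $\B^{6,0}$. Its conformal variation is a nonzero multiple of $d*(d\sigma\wedge p_1)$, which does not vanish because $d$ is injective on $\B_-^{5,1}$. By Theorem \ref{main}, the classes of
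\[
1,\qquad p_1,\qquad \alpha,\qquad p_1^2,\qquad p_2
\]
form a basis of the cohomology of (\ref{I}) in degrees less than ten.

\end{document}
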